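# Generating Special Triangulations Uniformly in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine, regular, star triangulations (FRSTs) of 4D reflexive polytopes define Calabi-Yau threefolds. Neural networks can generate them, but the evidence that the output is representative is empirical, while exhaustive enumeration takes exponential time. We give a generator that needs no training data, is exactly uniform, and runs in subexponential time in two settings. For lattice 4-polytopes whose $n$ resolved vertices lie on a fixed number $r$ of parallel lines, it returns a uniform FRST in expected time $\exp O(n^{1-1/(50r)})$. For any $n$ integer points in the plane, it returns a uniform fine regular triangulation in expected time $\exp O(n/(\log n)^{1/5})$. In both cases the coordinates are polynomially bounded in $n$. The key step shows that, once a vanishing fraction of the simplices is removed, regularity can be certified piece by piece using $o(n)$ shared bits. The results are asymptotic, and no experiments are reported.

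## 1. Introduction

Generative models have recently been extended to *triangulations*, which appear throughout combinatorics, algebraic geometry and string theory. In string theory, each FRST of a 4D reflexive polytope yields a smooth Calabi-Yau threefold [1]. There are far too many FRSTs to list, so statistical statements about these threefolds depend on fair sampling.

Arnal, Yip, Charton and Shiu [2, 3] showed that a transformer can generate FRSTs representatively for polytopes with up to 15 resolved vertices. Their model guarantees neither validity nor uniformity, and they leave scaling to larger polytopes open. The main obstacle to a guarantee is regularity. It is a global condition, and regular pieces need not fit together into a regular whole [4].

In this paper, we overcome this obstacle for elongated 4-polytopes and for all lattice polygons. Our contributions are the following:

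- We construct an *exactly uniform generator of FRSTs* that runs in subexponential time on needle-shaped polytopes. These include all elongations of the Kreuzer-Skarke polytope with $h^{1,1}=491$.
- We obtain a subexponential, exactly uniform generator of *fine regular triangulations of lattice polygons of any shape*, and of general planar point sets.
- We prove a *rounding theorem for height vectors*, which lets large regular triangulations be assembled from independently chosen small pieces.
- We deduce subexponential *approximate counting*, and uniform sampling of 2-face classes for dilations of any lattice 4-polytope.

To our knowledge, no subexponential uniform or near-uniform sampler was known for these problems.

## 2. Related Works

Height-based samplers favor triangulations with large cones of heights, and random flips are used to reduce this bias [5]. Learned methods include CYTransformer [2, 3], TriSearch [6] and MacFadden's dualGNN [7]. The last is the strongest learned sampler we know of. It passes uniformity diagnostics on polygons with up to 40 points, and reaches $h^{1,1}=128$ through the 2-face reduction of [8]. Its uniformity is tested rather than proved, and [7] notes that no efficient, even approximately uniform, sampler is known for general polygons. The polynomial-time algorithm of [9] samples points of the secondary polytope, not its vertices.

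Without regularity, much more is known. Kaibel and Ziegler [4] count and sample triangulations of lattice strips of fixed width in polynomial time. Separators give subexponential approximate [10] and exact [11] counting for planar point sets. With regularity, the closest work is Orevkov's recursion for strips [12], which stores the cone of admissible heights along an interface. We know of no subexponential bound on the number of these cones. Our method replaces them by rounded height vectors.

We borrow several ideas. Splitting a convex hull by a small sample follows Clarkson and Shor [13]. The rounding is in the spirit of Frank and Tardos [14]. The correction for multiple representations is due to Karp and Luby [15]. We also use three published theorems.

- **Separators** [16]. In a planar graph on $m$ vertices, one can find in polynomial time $O(m/\sqrt b)$ vertices whose removal leaves components of at most $b$ vertices.
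- **Nets** [17]. In a weighted set system of bounded VC-dimension and total weight $W$, some $O(\kappa\log\kappa)$ points meet every member of weight above $W/\kappa$, for any $\kappa\ge2$.
- **Plane graphs** [18]. Any $m$ points in the plane support $2^{O(m)}$ crossing-free straight-line graphs.

## 3. Toric Calabi-Yau manifolds and special triangulations

### 3.1 Triangulations

A triangulation of a finite point set is *fine* if it uses every point. It is *regular* if it is the projection of the lower convex hull of the points lifted by some heights $h$. Fine regular triangulations of lattice polygons describe smooth non-compact toric Calabi-Yau threefolds.

### 3.2 FRSTs, 2-face classes, and needles

Let $\Delta$ be a lattice 4-polytope with the origin in its interior. Let $A$ be the set of lattice points on its 2-faces, and put $n=|A|$. For reflexive $\Delta$, these are the resolved vertices other than the origin.

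An *FRST* is a fine regular triangulation of $A\cup\{0\}$ whose 4-simplices all have the origin as a vertex. A *2-face class* is the restriction of an FRST to the 2-faces. For reflexive $\Delta$, FRSTs in one class give topologically equivalent threefolds [5, 8].

There are finitely many reflexive 4-polytopes, so a complexity bound must range over more general polytopes. We call $\Delta$ an *$r$-needle* if $A$ is covered by $r$ parallel lines.

**Example.** Let $v=(21,28,36,42)$ and
$$\Delta_m=\operatorname{conv}\{e_1,e_2,e_3,\ v,\ v-42m(1,1,1,1)\},\qquad m\ge2 .$$
Then $\Delta_2$ is the reflexive polytope with $h^{1,1}=491$, which dominates the known bounds on the Kreuzer-Skarke landscape [5, 19]. Projection along $(1,1,1,1)$ sends every $\Delta_m$ to the same tetrahedron. Hence all of them are $r$-needles for one $r$, and $n=\Theta(m)$.

One 2-face of $\Delta_m$ contains a trapezoid of lattice height one with bases $42m$ and $21m$. Its $\binom{63m}{21m}$ fine triangulations are regular, and they extend to 2-face classes by Lemma 3 below. Enumeration therefore takes time $2^{\Omega(n)}$ on this family.

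### 3.3 Main results

**Theorem 1.** *Fix $r$ and $\gamma$, and consider inputs whose $n$ points have integer coordinates of absolute value at most $n^\gamma$.*

*(a) Given an $r$-needle, one can generate an exactly uniform FRST, or an exactly uniform 2-face class, in expected time $\exp O(n^{1-1/(50r)})$.*

*(b) Given a non-collinear set $A\subset\mathbb Z^2$, one can generate an exactly uniform fine regular triangulation of $A$ in expected time $\exp O(n/(\log n)^{1/5})$.*

*With an extra factor $\eta^{-2}$ in the time, the number of these objects can be estimated within a factor $1\pm\eta$, with probability at least $3/4$.*

**Corollary 2.** *For any fixed lattice 4-polytope $\Delta$ with the origin in its interior, an exactly uniform 2-face class of the dilation $m\Delta$ can be generated in expected time $2^{o(n)}$, where $n=\Theta(m^2)$.*

Time is measured in bit operations, with access to fair coins. Implied constants in Sections 4 and 5 depend only on $r$ and $\gamma$. We assume that $n$ is large, since small inputs can be enumerated.

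## 4. Generating special triangulations uniformly

The generator fixes the heights of a few points. This splits the other points into small groups that can be triangulated independently. A small patch completes the triangulation, and a rejection step removes all bias.

### 4.1 Encoding polytopes and triangulations

We treat the three problems together. A *face* $F$ means a facet of $\Delta$ for FRSTs, a 2-face of $\Delta$ for classes, and the polygon $\operatorname{conv}A$ in the planar case. A needle has at most $2r$ vertices, so there are $O(1)$ faces.

A *token* is a full-dimensional simplex $\sigma$ of a face $F$ that has its vertices in $A$ and contains no other point of $A$. Given heights $h$, let $\ell_\sigma$ be the affine function on $F$ that agrees with $h$ at the vertices of $\sigma$. The *slack* of $q\in A\cap F$ is
$$s(\sigma,q)=h(q)-\ell_\sigma(q).$$
Whenever we require slacks to be positive, we mean those with $q\in F\setminus\sigma$.

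A set $U$ of tokens is *liftable* if some $h$, called a *lifting*, makes $s(\sigma,q)$ positive for all $\sigma\in U$ and $q\in\operatorname{vert}U$. This can be tested by linear programming. Let $\Omega$ be the family of liftable sets that cover every face.

In each case, $\Omega$ is the set we want to sample. This is immediate in the plane. Heights that triangulate the facets give an FRST once the origin is placed low enough, and every FRST arises this way. Generic heights that triangulate the 2-faces finely also triangulate the facets finely, because $A$ lies in the 2-faces (see [8]).

**Lemma 3.** *Every liftable set is contained in a member of $\Omega$.*

*Proof.* Give the unused points large heights, so that all slacks of the given tokens are positive. Replace $h$ by its lower convex envelope. On $F$, the envelope exceeds $\ell_\sigma$ everywhere outside $\sigma$, so these slacks remain positive. Now add a small multiple of $|p|^2$, followed by a smaller generic perturbation. Every point becomes a vertex of the lower hull, and the given tokens survive. ∎

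For a needle, let $\xi$ be the primitive direction of the lines. Slopes are measured per step $\xi$. A *row* is the set of points of $A$ on one line. Its extreme points are *ends*, and its other points are *middle* points. A face containing a middle point contains its whole row. Consequently, a lifting of a member of $\Omega$ is strictly convex along each row.

**Lemma 4.** *Let $P\subset A$. A liftable set with vertices in $P$ has $O(|P|)$ tokens. There are $2^{O(|P|)}$ such sets, and they can be listed in time $2^{O(|P|)}n^{O(1)}$.*

*Proof.* In the plane, the two counts follow from Euler's formula and [18].

For a needle, use Lemma 3 to choose a generic lifting that is strictly convex along rows. A face not parallel to $\xi$ has at most $r$ points. In any other face $F$, sort the slopes of the chords joining consecutive points of $P\cap F$ on each line. The order is recorded by a word of length at most $|P|$ in $r$ letters.

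If $\ell_\sigma$ has slope $\tau$, each vertex of $\sigma$ is a point where a line of slope $\tau$ supports its lifted row in $P\cap F$. As $\tau$ increases, these points advance one at a time, in the order given by the word. So every token lies in one of $|P|+1$ sets of at most $r+1$ points, determined by the word. This gives both counts.

Liftability passes to subsets, so depth-first search lists the sets with polynomial work for each. ∎

A *short form* is an integer linear form in at most five heights, with coefficients bounded by a fixed $\Gamma=n^{O(1)}$. We take $\Gamma$ large enough that the following are short after clearing denominators:

- the difference between $h(q)$ and its affine interpolation from at most four points, and in particular every slack;
- the difference between the slopes of two chords parallel to $\xi$.

From now on, heights are *generic* if no nonzero short form vanishes on them. By Cramer's rule, every $T\in\Omega$ has a generic integer lifting with $n^{O(1)}$ bits.

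### 4.2 Splitting the points

Given heights $h$, a *range* is a set $\{p\in A:h(p)<\ell(p)\}$ with $\ell$ affine in the planar case. For a needle, it is a set of consecutive points in a row. There are $n^{O(1)}$ ranges, and they have bounded VC-dimension. In the planar case, sets called $R$ are always taken non-collinear.

**Lemma 5.** *From $R\subset A$, heights $z\in\mathbb Q^R$ and an integer $b\ge1$, one can compute in polynomial time a **frame**. It consists of a coloring of $A\setminus R$ and a floor $a:A\setminus R\to\mathbb Q\cup\{\pm\infty\}$, with the following property.*

*(i) If $\ell$ is affine on a face $F$ and $\ell\le z$ on $R\cap F$, then all $p\in(A\setminus R)\cap F$ with $\ell(p)>a(p)$ have the same color.*

*Suppose moreover that $z=h|_R$, where $h$ is a generic lifting of a member of $\Omega$. Call $p$ **kept** if $h(p)>a(p)$.*

*(ii) The unkept points lie in $O(1+|R|/\sqrt b)$ ranges disjoint from $R$. The kept points of any one color lie in at most $b$ such ranges.*

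*(iii) Let $p$ be kept, and let $h'$ give the same sign as $h$ to every short form supported on $R\cup\{p\}$. Then, in the frame of $h'|_R$, the point $p$ has the same color and $h'(p)$ exceeds its floor.*

*Proof for needles.* The points of $R$ cut the rows that have middle points into at most $|R|+r$ gaps. Let $u_1,u_2,\dots$ be the points of $R$ in one row, and let $J$ be the gap between $u_i$ and $u_{i+1}$. The two outer gaps are treated in the same way, omitting whatever does not exist.

On $J$, define $a$ as the maximum of the lines that extend the lifted chords $u_{i-1}u_i$ and $u_{i+1}u_{i+2}$, or $-\infty$ if neither exists. Let $I_J$ be the open interval from the slope of the first chord to that of the second. A missing chord gives an infinite endpoint. If $\ell\le z$ on the points $u_j$ and $\ell(p)>a(p)$ for some $p\in J$, then the slope of $\ell$ lies in $I_J$.

Sort the gaps by the left endpoint of $I_J$ and color them in batches of $b$. Delete each gap whose interval meets the interval of a gap in a later batch. Reset $a=+\infty$ on deleted gaps and on all ends. This gives (i).

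If $z$ is convex along rows, each slope lies in at most two intervals per row. The deleted intervals of a batch all contain the slopes just above the first left endpoint of the next batch. Hence at most $2r$ gaps per batch are deleted. By strict convexity, the middle points of the other gaps are kept. This gives (ii). All comparisons used are signs of short forms, which gives (iii).

*Proof in the plane.* The pairs $(\ell,\lambda)$ with $\ell$ affine, $\lambda\ge0$ and $\ell\le\lambda z$ on $R$ form a pointed four-dimensional cone. It is the cone over a 3-polytope with at most $|R|+1$ facets, and hence $O(|R|)$ vertices. Triangulate the boundary of this polytope without new vertices. By [16], delete $O(|R|/\sqrt b)$ vertices so that the remaining components have at most $b$ vertices. Make all choices depend only on the labeled combinatorial type.

Say that $p$ at height $y$ *sees* the vertex $(\ell,\lambda)$ if $\ell(p)>\lambda y$. The vertices seen are those in an open half-space, so they induce a connected subgraph. This subgraph grows as $y$ decreases. Let $a(p)$ be the infimum of the heights at which $p$ sees no deleted vertex. Everything seen from heights above $a(p)$ lies in one component, which we take as the color of $p$. If nothing is seen, the color is arbitrary.

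For (i), raise $\ell$ until it touches $z$. Then $(\ell,1)$ lies in the cone over a boundary triangle. If $\ell(p)>a(p)$, then $p$ sees a vertex of that triangle from some height above $a(p)$. The undeleted vertices of a triangle lie in one component, which proves (i).

For (ii), each $p\notin R$ is a vertex of the lower hull, so it sees some vertex from height $h(p)$. By genericity, an unkept point sees a deleted vertex. The points that see a given vertex form a range disjoint from $R$. (For $\lambda=0$ they fill an open half-plane, which is also a range.)

Finally, the combinatorial type and the vertices seen by $p$ are determined by signs of short forms on $R\cup\{p\}$. This gives (iii). ∎

Let $A_1,\dots,A_M$ be the color classes of a frame. Define $\mathcal L_j$ as the list of token sets $U$ such that:

1. every token has its vertices in $R\cup A_j$, with at least one in $A_j$;
2. $z$ extends to heights $h$ with $h>a$ on $\operatorname{vert}U\setminus R$, and with $s(\sigma,q)$ positive for all $\sigma\in U$ and $q\in R\cup\operatorname{vert}U$.

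**Lemma 6.** *For any $U_j\in\mathcal L_j$, the union $U_1\cup\dots\cup U_M$ is liftable.*

*Proof.* The extensions of $z$ agree on $R$, so they combine into one height function $h$. Take $\sigma\in U_j$ in a face $F$, and a vertex $p\in A_j$ of $\sigma$. Then $\ell_\sigma\le z$ on $R\cap F$, and $\ell_\sigma(p)=h(p)>a(p)$. By Lemma 5(i), every used point $q\in F$ of another color satisfies $\ell_\sigma(q)\le a(q)<h(q)$. The remaining slacks are positive by the definition of $\mathcal L_j$. ∎

### 4.3 The generator

We use the following parameters.

| | $\delta$ | $B$ | $\varepsilon$ |
|---|---|---|---|
| needle | $n^{-1/(2r+1)}$ | $\delta n\log n$ | $\delta^{1/15}$ |
| plane | $\log\log n/\log n$ | $n/(\log n)^4$ | $(\log n)^{-0.22}$ |

Put $b=\lceil\varepsilon^{-2.2}\rceil$ and $k=\lfloor\varepsilon^{-3.4}\rfloor$. In both cases, for large $n$,
$$k\delta\le\varepsilon,\qquad k^4B\le\varepsilon n,\qquad B\ge\log n. \tag{1}$$

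Let $C$ be a sufficiently large constant. For $|R|\le k$, let $\mathcal N_R$ consist of the sums of at most $k$ vectors $2^\nu v$. Here $\nu$ is an integer with $|\nu|\le n^C$, and $v\in\mathbb Z^R$ has entries bounded by $2^{Ck^2B}$. By (1), there are $2^{O(\varepsilon n)}$ pairs $(R,z)$ with $z\in\mathcal N_R$.

A *ridge* is a codimension-one face of a token that is not contained in the boundary of its face $F$. Write $\partial U$ for the set of ridges that lie in exactly one token of $U$. A *candidate* is a tuple $(R,z,U_0,U_1,\dots,U_M)$ in which:

- $|R|\le k$, $z\in\mathcal N_R$, and every color class of the frame has at most $C\varepsilon n$ points;
- $U_j\in\mathcal L_j$ for $j\ge1$, and $\sum_{j\ge1}|\partial U_j|\le C\varepsilon n$;
- the patch $U_0$ is a liftable set with at most $C\varepsilon n$ vertices.

The candidate *represents* $T\in\Omega$ if $T$ is the disjoint union of $U_0,\dots,U_M$. Let $\mu(T)$ be the number of candidates that represent $T$.

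> **Generator.** Draw a uniformly random candidate. If it represents some $T\in\Omega$, output $T$ with probability $1/\mu(T)$. Repeat until there is an output.

**Proposition 7.** *Every $T\in\Omega$ has $\mu(T)\ge1$.*

We prove this in Section 5, and first deduce the theorem from it.

*Proof of Theorem 1.* Let $Z$ be the number of candidates, and put $L=\varepsilon n\log(1/\varepsilon)$.

**Uniformity.** By Proposition 7, one round outputs any given $T$ with probability exactly $1/Z$.

**Number of rounds.** Fix $(R,z)$. The union $U=U_1\cup\dots\cup U_M$ determines its parts, since each token involves exactly one color. By Lemmas 6 and 3, $U$ is contained in some $T'\in\Omega$. Moreover $|\partial U|\le C\varepsilon n$.

The dual graph of a triangulated face is connected. So a subset $U$ of $T'$ is determined by $\partial U$ and one bit per face. Since $T'$ has $O(n)$ ridges, there are at most $2^{O(L)}|\Omega|$ choices of $U$. By Lemma 4 there are $2^{O(L)}$ patches. Hence $Z\le2^{O(L)}|\Omega|$, and the expected number of rounds is $Z/|\Omega|\le 2^{O(L)}$.

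**Cost of a round.** By Lemma 4, all frames, lists and patches can be computed in time $2^{O(L)}$. Dynamic programming over $j$ and the running total of $|\partial U_j|$ computes $Z$ and draws a uniform candidate. Membership in $\Omega$ is a linear program and a volume check. To compute $\mu(T)$, run over all $(R,z,U_0)$. Each of these determines the other parts of a candidate that could represent $T$.

The total expected time is $2^{O(L)}$. This gives the stated bounds, because $15(2r+1)<50r$ and $0.22>1/5$. Finally, $Z$ is known and a round succeeds with probability $|\Omega|/Z$. Waiting for $O(\eta^{-2})$ successes therefore estimates $|\Omega|$, by Chebyshev's inequality. ∎

## 5. Analysis

Fix $T\in\Omega$ and a generic integer lifting $h$ with $n^{O(1)}$ bits. The *weight* $w(p)\ge1$ is the number of tokens of $T$ containing $p$. By Lemma 4, the total weight is $O(n)$.

We want to move $h|_R$ into $\mathcal N_R$ while retaining most tokens. The difficulty is that a long chain of nearly tight inequalities can amplify a rounding error exponentially. We show that such chains can be broken cheaply.

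### 5.1 The cost of a linear system

A *system* is a finite set of integer linear forms, and its *solutions* are their common zeros. A system $\mathcal E$ has *cost* $\beta\ge1$ over a set $X$ of variables, called *terminals*, if there is a *reduced system* $\mathcal E'$ in the variables $X$ such that:

1. each form of $\mathcal E'$ has $\ell^1$-norm at most $2^\beta$, and is a linear combination of $\mathcal E$ whose coefficients have $\ell^1$-norm at most $2^\beta$;
2. each solution $y$ of $\mathcal E'$ extends to a solution $u$ of $\mathcal E$ with $\|u\|_\infty\le2^\beta\|y\|_\infty$.

Costs add under successive reductions.

**Lemma 8.**

*(a) If several systems share only terminals, the largest of their costs is a cost for their union.*

*(b) Suppose all forms are short, and each non-terminal variable occurs in some form whose other variables are terminals. Then the cost is $O(\log n)$.*

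*(c) Suppose the systems $\mathcal E_i$ share only variables in $X\cup Y$ and have costs $\beta_i$ over $X\cup Y$. If $\mathcal E_i$ involves $m_i$ variables of $Y$, their union has cost $O(\sum_i(m_i+1)\beta_i)$ over $X$.*

*Proof.* For (a), take the union of the reduced systems. For (b), substitute for the non-terminals and clear denominators. Each form needs at most five substitutions.

For (c), stack the reduced systems and choose a maximal nonsingular submatrix within the columns $Y$. It uses at most $m_i$ rows from system $i$. Use these rows to eliminate $Y$ from all other rows. To extend a solution, set the non-pivot variables of $Y$ to zero and solve for the pivots. By Cramer's rule, both steps use determinants with at most $m_i+1$ rows from system $i$. Hadamard's inequality bounds these by $2^{\sum_i(m_i+1)\beta_i}$. ∎

### 5.2 Rounding the heights

Fix $R$ with $1\le|R|\le k$. For $T'\subset T$, the *protected forms* of $T'$ are:

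- the slacks $s(\sigma,q)$ with $\sigma\in T'$ and $q\in R\cup\operatorname{vert}T'$, with denominators cleared;
- the short forms supported on $R\cup\{p\}$, for $p\in R\cup\operatorname{vert}T'$.

At scale $t>0$, a form $f$ is *tight* if $|f(h)|\le t$. A tight slack satisfies $s(\sigma,q)\le t$.

**Lemma 9.** *For every $t>0$, there are a set $T_t\subset T$ with $|T\setminus T_t|=O(\delta n)$ and a system $\mathcal E$ of cost $O(B)$ over $R$ with the following properties. The system contains every tight protected form of $T_t$, and $|f(h)|\le n^{O(1)}t$ for all $f\in\mathcal E$.*

We prove this lemma in Sections 5.3 and 5.4. Applying it at no more than $k$ scales gives the rounding theorem.

**Theorem 10.** *There are $T'\subset T$ with $|T\setminus T'|=O(k\delta n)$ and heights $h'$ with $h'|_R\in\mathcal N_R$, such that every protected form of $T'$ has the same sign at $h'$ as at $h$.*

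*Proof.* Put $z=h|_R$. Let $E_t\subset\mathbb R^R$ be the solution space of the reduced system in Lemma 9. For a suitable $Q=2^{O(kB)}$, independent of $t$, three facts hold:

1. $E_t$ is spanned by integer vectors of length at most $Q$.
2. $\operatorname{dist}(z,E_t)\le Qt$.
3. Every $y\in E_t$ with $|y|\le t/Q$ extends to some $u$ such that $h+u$ and $h$ give the same signs to the protected forms of $T_t$.

The first two follow from Cramer's rule. Indeed, the reduced system has rank at most $k$, coefficients $2^{O(B)}$, and values at most $2^{O(B)}t$ at $z$. For the third, extend $y$ to a solution of $\mathcal E$. Tight protected forms do not change, and the others change by less than $t$.

Start from $V_0=\{0\}$. While $\rho_i=\operatorname{dist}(z,V_{i-1})$ is positive, put $t_i=\rho_i/(2Q)$. By fact 2, $E_{t_i}\not\subset V_{i-1}$. By fact 1, we can pick an integer vector $v_i\in E_{t_i}\setminus V_{i-1}$ with $|v_i|\le Q$. Set $V_i=V_{i-1}+\mathbb Rv_i$. After at most $k$ steps, we have $z=\sum_ic_iv_i$.

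An integer vector outside the span of some of the $v_j$ has distance at least $Q^{-k}$ from that span. This is because the squared distance is a ratio of positive integer Gram determinants. Hence $Q^{-k}\le\rho_i\le|z|$. Also, if $V$ is spanned by the $v_j$ with $j\ne i$, then
$$|c_i|\operatorname{dist}(v_i,V)=\operatorname{dist}(z,V)\le\rho_i ,$$
so $|c_i|\le Q^k\rho_i$.

Let $2^{\nu_i}$ be the largest power of two not exceeding $\rho_i/(2kQ^3)$. Round $c_i$ to the nearest multiple $c_i'$ of $2^{\nu_i}$. The integer $c_i'/2^{\nu_i}$ has $O(k^2B)$ bits, and $|\nu_i|\le n^{O(1)}$. Thus $\sum_ic_i'v_i\in\mathcal N_R$.

The vector $k(c_i'-c_i)v_i$ has length at most $t_i/Q$, so fact 3 extends it to some $u_i$. Put
$$h'=h+\frac1k\sum_iu_i,\qquad T'=\bigcap_iT_{t_i}.$$
Then $h'|_R=\sum_ic_i'v_i$. The vector $h'$ is a convex combination of $h$ and the vectors $h+u_i$. All of these give the same signs to the protected forms of $T'$. ∎

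*Proof of Proposition 7.* Apply the net theorem [17] with $\kappa=\varepsilon^{-3.2}$, adding three non-collinear points in the planar case. We obtain a set $R$ with $|R|=O(\kappa\log\kappa)\le k$, such that every range disjoint from $R$ has weight $O(n/\kappa)$.

Consider the frame of $h|_R$. By Lemma 5(ii), the unkept points have weight
$$O\big(n/\kappa+n\log\kappa/\sqrt b\big)=O(\varepsilon n).$$
The kept points of each color have weight $O(bn/\kappa)=O(\varepsilon n)$.

Take $T'$ and $h'$ from Theorem 10. Remove from $T'$ the tokens with an unkept vertex, and the $O(k^4)$ tokens with all vertices in $R$. Call the result $T''$, and put $U_0=T\setminus T''$. By (1), $|U_0|=O(\varepsilon n)$.

Now use the frame of $z'=h'|_R$. By Lemma 5(iii), the vertices of $T''$ outside $R$ retain their colors and lie above their floors. Every other point outside $R$ is a vertex of $U_0$. Hence each color class has $O(\varepsilon n)$ points.

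Applying Lemma 5(i) to $\ell_\sigma$ for the heights $h'$ shows that each $\sigma\in T''$ involves only one color. Let $U_j$ be the set of tokens of color $j$. Then $h'$ witnesses that $U_j\in\mathcal L_j$.

A ridge of $\partial U_j$ borders either a token of $U_0$ or a token of another color. In the second case, all its vertices lie in $R$. Therefore $\sum_j|\partial U_j|=O(|U_0|+k^3)=O(\varepsilon n)$. So $(R,z',U_0,\dots,U_M)$ is a candidate representing $T$. ∎

### 5.3 Proof of Lemma 9 for needles

We may add the at most $2r$ ends to the terminals, since removing them afterwards changes the cost by a constant factor (Lemma 8(c)). Call the enlarged set $X$. Put all tight short forms supported on $X$ into $\mathcal E$. This deals with the faces not parallel to $\xi$, which contain only ends. Below, we consider only rows that have middle points.

**Cells.** For a point $p$ of a row, let $I_p$ be the closed interval between the slopes of its two adjacent chords. For an end, $I_p$ is a half-line. The *events* are these chord slopes, together with the slopes $\tau_\sigma$ of the functions $\ell_\sigma$ for tokens of $T$ in faces parallel to $\xi$. Counted with multiplicity, there are $O(n)$ events.

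Place a cut on the slope axis between any two consecutive events more than $t$ apart. Also place a cut before the first event and after the last. The intervals between cuts are *cells*, and the *size* of a cell is its number of events. In each row, exactly one point $p$ has a given cut in $I_p$, and we say that $p$ *spans* the cut. A point is *alive* in a cell if $I_p$ meets the cell.

Assign the following forms to each cell:

1. the tight slacks of the tokens whose slopes lie in the cell;
2. the tight short forms on $R\cup\{p\}$, for each alive $p$;
3. for each alive point spanning neither boundary of the cell, the form that places its lift on the chord between the two spanning points of its row.

Slopes within a cell differ by $O(nt)$, so forms of the third kind have value at most $n^{O(1)}t$ in absolute value.

All variables in these forms are terminal or alive in the cell. To see this, let $q$ be a middle point in the face of $\sigma$, and suppose $\tau_\sigma>\max I_q$. The next point $q'$ in its row satisfies
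$$0\le s(\sigma,q')\le s(\sigma,q)-(\tau_\sigma-\max I_q).$$
The case $\tau_\sigma<\min I_q$ is symmetric. So if $s(\sigma,q)\le t$, then $I_q$ contains an event within $t$ of $\tau_\sigma$, and that event lies in the same cell.

By Lemma 8(b), each cell has cost $O(\log n)$ over $X$ and the at most $2r$ points spanning its boundaries.

*Discarding* a cell means removing its tokens and its forms. Whichever cells we discard, the remaining forms include all tight protected forms of the remaining tokens.

**Breaking long chains.** A *run* is a sequence of consecutive cells, and its size is the sum of their sizes. Its terminals are $X$ and the points spanning its two outer boundaries. A row is *idle* in the run if one point spans both boundaries. Choose an integer $K=\Theta(1/\delta)$ such that $K^{2r+1}$ is at least the number of events.

*Claim.* Let $0\le j\le r$. A run of size at most $K^{2j+1}$, with at most $j$ non-idle rows, has cost $O(K^{2j}\log n)$ after discarding cells of total size $O(K^{2j})$.

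We use induction on $j$. For $j=0$, every variable is a terminal. For $j\ge1$, split the run greedily into $O(K^2)$ segments, each of which has size at most $K^{2j-1}$ or is a single cell. Call a segment *busy* if it has size at most $K^{2j-1}$ and its idle rows are exactly those of the whole run. Call the other segments *quiet*.

A quiet segment is a single cell or satisfies the inductive hypothesis. So it has cost $O(K^{2j-2}\log n)$ after discarding size $O(K^{2j-2})$. A busy segment has at most $K^{2j-1}$ cells, so it has cost $O(K^{2j-1}\log n)$ by Lemma 8(c).

Now also discard every $K$-th busy segment. The total discarded size is
$$O(K\cdot K^{2j-1}+K^2\cdot K^{2j-2})=O(K^{2j}).$$
No point of a non-idle row is alive on both sides of a busy segment. Hence the stretches between discarded busy segments share only terminals of the run.

Each stretch has fewer than $K$ busy segments and $O(K^2)$ quiet ones. Each segment has at most $2r$ spanning points. By Lemma 8(c), a stretch has cost
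$$O\big((K\cdot K^{2j-1}+K^2\cdot K^{2j-2})\log n\big)=O(K^{2j}\log n).$$
Lemma 8(a) now proves the claim.

Apply the claim with $j=r$ to the run of all cells, whose outer boundaries are spanned by ends. Since $K^{2r}=O(\delta n)$, the lemma follows. ∎

### 5.4 Proof of Lemma 9 in the plane

**Clusters.** For $\sigma\in T$, put $\operatorname{cap}(\sigma)=\{q\in A:s(\sigma,q)\le t\}$. This set contains the vertices of $\sigma$. Repeatedly choose a token $\sigma_i$ whose cap has the greatest weight of uncovered points, and let $G_i$ be the set of those points. The *clusters* $G_i$ partition $A$, and their weights are non-increasing.

Put $K=(\log n)^{12}$. There are $\Theta(1/\delta)$ powers $D\ge1$ of $K$ with $KD\le\sqrt n$, and the intervals $(D,KD]$ are disjoint. Choose $D$ such that the clusters with weight in $(D,KD]$ have total weight $O(\delta n)$. Call these clusters and their points *medium*, the heavier ones *heavy*, and the lighter ones *light*.

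There are $O(n/(KD))$ heavy clusters. By the greedy rule, the light points in any cap have weight at most $D$.

**Separating the light points.** Put each light point $p$ into a set $S$ independently, with probability $\delta w(p)/D$. Each cap meets $S$ with probability at most $\delta$. By Markov's inequality and a union bound over ranges, we can fix $S$ such that:

- $|S|=O(\delta n/D)$;
- only $O(\delta n)$ tokens have a cap that meets $S$;
- every range disjoint from $S$ has light weight $O(D\log n/\delta)$.

To ensure that $S$ is not collinear, adjoin to $A$ and $S$ the vertices of a large surrounding triangle. Lift them generically above all the planes $\ell_\sigma+t$. These points are used only to build the frame of $h|_S$ with parameter $\lceil(\log n/\delta)^2\rceil$. In this proof, colors and kept points refer to that frame.

By Lemma 5(ii), the unkept light points have weight $O(D\log n/\delta+\delta n)=O(\delta n)$. Each color has at most
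$$m=O\big(D(\log n/\delta)^3\big)$$
kept light points.

Obtain $T_t$ by removing every token that has a medium vertex, has an unkept light vertex, or has a cap meeting $S$. This removes $O(\delta n)$ tokens. For $\sigma\in T_t$, we have $\ell_\sigma+t\le h$ on $S$. Every kept $q\in\operatorname{cap}(\sigma)$ satisfies $\ell_\sigma(q)+t\ge h(q)>a(q)$. By Lemma 5(i), all these points have one color.

**The system.** Let $\mathcal E$ consist of the tight protected forms of $T_t$, together with the slacks $s(\sigma_i,q)$ for $q$ in a heavy cluster $G_i$, with denominators cleared. All have absolute value at most $\Gamma t$ at $h$. Let $X$ consist of $R$ and the vertices of the tokens $\sigma_i$ that define heavy clusters.

The variables outside $X$ are heavy points or kept light points. In any one form, the light variables outside $X$ have a single color.

First use the forms $s(\sigma_i,q)$ to substitute for the heavy points outside $X$, as in Lemma 8(b). This costs $O(\log n)$ and introduces only variables of $X$. The result splits into one system per color, and these systems share only variables of $X$. By Lemma 8(c) and (a), the cost over $X$ is $O(m\log n)$.

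Finally, eliminate the $O(n/(KD))$ variables of $X\setminus R$ by Lemma 8(c). The cost over $R$ is
$$O\Big(\frac{n}{KD}\,m\log n\Big)=O\Big(\frac{n(\log n)^4}{\delta^3K}\Big)=O(B).\qquad∎$$

## 6. Discussion

We have shown that exactly uniform generation does not require exponential time, either for FRSTs of needles or for fine regular triangulations in the plane. The proof also gives a rigorous version of the transfer between polytope sizes proposed in [2]. Large triangulations are assembled from lists on subconfigurations of only $o(n)$ points.

The improvement over learned samplers lies in the guarantees. The constants are large, and we claim no practical speedup on the finite Kreuzer-Skarke list. Three questions remain open: whether polynomial time is possible, whether Theorem 1(a) extends to 4-polytopes that are wide in every direction, and whether trained models can usefully replace the local lists.

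## Appendix A. Proof of Corollary 2

For a planar region $P$, let $N(P)$ be the number of fine regular triangulations of its lattice points.

Suppose that the vertex sets of two liftable planar token sets are strictly separated by a line $g=0$. Adding a large multiple of $\max(g,0)$ to their liftings shows that their union is liftable (compare [4]). By Lemma 3, $N$ is therefore supermultiplicative over convex pieces separated by successive line cuts.

Put $c=\sup_{j\ge2}j^{-2}\log N([1,j]^2)$, which is finite by [18]. Let $P$ be a convex polygon. Pack the interior of $mP$ with a grid of disjoint $j\times j$ blocks of lattice points, and let $m\to\infty$. Taking the supremum over $j$ gives
$$\log N(\operatorname{int}mP)\ge(c-o(1))\,m^2\operatorname{area}P. \tag{2}$$

Now let $F$ be a 2-face of $\Delta$, in lattice coordinates of its plane. Enclose it in a lattice square $S$. Cut $S$ successively along the sides of $F$, leaving $F$ and convex pieces $P_i$. Then
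$$N(mF)\prod_iN(\operatorname{int}mP_i)\le N(mS)\le\exp\big((c+o(1))\,m^2\operatorname{area}S\big).$$
Applying (2) to the $P_i$ gives $\log N(mF)\le(c+o(1))\,m^2\operatorname{area}F$. Applying (2) to $F$ then gives $N(\operatorname{int}mF)\ge2^{-o(m^2)}N(mF)$.

We use the rejection scheme of [7, 8]. Triangulate each 2-face of $m\Delta$ uniformly and independently by Theorem 1(b), and accept if the union is liftable. The accepted output is a uniform 2-face class.

An interior point of a 2-face lies in no other 2-face. Hence any choice of fine regular triangulations of the interior point sets is liftable, and extends to a class by Lemma 3. Distinct choices give distinct classes. The acceptance probability is therefore at least
$$\prod_F\frac{N(\operatorname{int}mF)}{N(mF)}=2^{-o(n)}.\qquad∎$$
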